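\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\title{Optimal moment conditions for existence and uniqueness of mass-conserving solutions to the Smoluchowski coagulation equation with singular kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small\textbf{Abstract.} We study the Smoluchowski coagulation equation for measurable kernels with a singularity of order $\beta$ at small volumes and at most linear growth at large volumes. Barik, Giri and Lauren\c{c}ot constructed mass-conserving solutions for initial data with finite moments of order $-2\beta$ and $1$. We replace $-2\beta$ by $\min\{0,1-\beta\}$, allow an arbitrary singularity for collisions between small particles, and show that the new exponent is optimal. We also prove that, for $\beta>0$, finite moments of order $-a\beta$ and $p$ guarantee uniqueness if and only if $a\ge2$, $p\ge3/2$ and $1/a+1/p\le1$. For kernels bounded by $k(1+x+y)$, a moment of order $3/2$ thus suffices for uniqueness, and no moment of lower order does. The uniqueness proof relies on a weighted Hellinger distance.}
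\end{quote}

\section{Introduction}

The Smoluchowski coagulation equation (SCE) \cite{Smo} models a population of particles which grow by merging in pairs. If $g(x,t)\ge0$ is the concentration of particles of volume $x>0$ at time $t\ge0$, it reads
\begin{equation}\label{sce}
\partial_tg=\mathcal B(g)-\mathcal D(g),\qquad g(\cdot,0)=g^{in},
\end{equation}
where
\[
\mathcal B(g)(x):=\frac12\int_0^x\Psi(x-y,y)g(x-y)g(y)\,dy,\qquad
\mathcal D(g)(x):=g(x)\int_0^\infty\Psi(x,y)g(y)\,dy .
\]
The kernel $\Psi(x,y)$ is the rate at which particles of volumes $x$ and $y$ merge. We write
\[
M_m(g):=\int_0^\infty x^mg(x)\,dx,\qquad L^1_{m,p}:=L^1\big((0,\infty);(x^m+x^p)\,dx\big),
\]
so that $M_0$ is the number of particles and $M_1$ is their mass. Each collision preserves mass. Nevertheless, for kernels of superlinear growth, $M_1$ may decrease in finite time, a phenomenon called gelation \cite{EMP}. A solution is \emph{mass-conserving} if $M_1(g(t))=M_1(g^{in})$ for all $t$.

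The theory for kernels which are bounded at small volumes goes back to Ball \& Carr \cite{BC} and Stewart \cite{St}; see \cite{BLL,Lau} for surveys. Singular kernels were considered by Norris \cite{No}. He proved local existence and uniqueness when $\Psi(x,y)\le\varphi(x)\varphi(y)$ for a continuous sublinear function $\varphi$ and $\varphi^2g^{in}$ is integrable. Global results for several classes of singular kernels are given in \cite{EMR,CGW,CW}. Barik, Giri \& Lauren\c{c}ot \cite{BGL} treated the kernels satisfying
\begin{equation}\label{class}
\Psi(x,y)\le k\begin{cases}(xy)^{-\beta},& x,y<1,\\ x^{-\beta}y,& x<1<y,\\ x+y,& x,y>1.\end{cases}
\end{equation}
They proved that a global mass-conserving solution exists for every non-negative $g^{in}\in L^1_{-2\beta,1}$, and pointed out that no general uniqueness result was available.

For the class \eqref{class}, the best uniqueness result known to us requires $g^{in}\in L^1_{-2\beta,2}$. This is Norris' condition; see Giri, Lauren\c{c}ot \& Si \cite{GLS} for a global statement, and Throm \cite{Th} for a condition of the same type for multi-component equations. Fewer moments suffice under bounds on the derivatives of the kernel \cite{FL}. In the other direction, Norris \cite[Section~3]{No} found two mass-conserving measure solutions with the same initial condition, but his kernel does not satisfy \eqref{class}.

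The aim of this article is to determine exactly which moments of $g^{in}$ are needed in the class \eqref{class}. For existence, the exponent $-2\beta$ can be replaced by $\min\{0,1-\beta\}$, and by no larger one. In particular, finite number and finite mass suffice when $\beta\le1$. For uniqueness, the optimal spaces form the family
\[
L^1_{-a\beta,p},\qquad \frac32\le p\le2,\qquad \frac1a+\frac1p=1,
\]
of which only the endpoint $p=2$ was known. It follows that the solutions of \cite{BGL} are not unique in general, even when $\Psi(x,y)\le x+y$.

The exponent $3/2$ has a statistical interpretation. A particle of large volume $R$ can absorb about $R$ particles of unit size per unit time, so it can detect a relative perturbation of order $R^{-1/2}$ in their distribution. The Hellinger distance is the classical measure of this sensitivity \cite{LC}, and we use it in place of the weighted $L^1$ distances of earlier uniqueness proofs. The counterexamples turn the same sensitivity into an instability. They borrow three devices from Norris' example: an infinite chain of species, rationally independent volumes, and two different truncations of the chain. The existence proof follows the weak $L^1$ compactness method of \cite{St}, as does \cite{BGL}, but with different estimates.

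Section~2 contains the hypotheses and the results. Mass conservation is proved in Section~3, existence in Section~4, and uniqueness in Section~5. Sections~6 and~7 show that the assumptions for existence and for uniqueness are optimal.

\section{Main results}

For $\beta\ge0$ we set
\[
\psi(x):=\max\{x^{-\beta},1\},\qquad\phi(x):=\max\{x^{-\beta},x\},\qquad m_\beta:=\min\{0,1-\beta\}.
\]

\begin{hyp}
Let $\beta\ge0$ and $k>0$.
\begin{itemize}
\item[(H1)] $\Psi$ is non-negative, symmetric and measurable on $(0,\infty)^2$.
\item[(H2)] $\Psi(x,y)\le k\psi(x)\phi(y)$ for $0<x\le y$.
\item[(H2$'$)] $\Psi$ is bounded on compact subsets of $(0,\infty)^2$ and, for each $\delta\in(0,1)$, there is $R_\delta\ge1$ such that $\Psi(x,y)\le k\psi(x)y$ whenever $\delta\le x\le y$ and $y\ge R_\delta$.
\end{itemize}
\end{hyp}

Up to a factor $2$ in $k$, (H2) is the condition \eqref{class}. It implies (H2$'$), which puts no restriction on the singularity of $\Psi$ in bounded sets. The three examples in \cite{BGL}, namely
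\[
(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3}),\qquad \frac{(x+y)^{\theta_1}}{(xy)^{\theta_2}}\ \ (\theta_1\le1,\ \theta_2\ge0),\qquad (xy)^{-\theta}\ \ (\theta>0),
\]
all satisfy (H2$'$) with $\beta=0$.

We use the notation $\Delta:=\{(x,y):0<x<y\}$ and
\[
\cC_g(x,y,s):=\Psi(x,y)g(x,s)g(y,s),\qquad\tilde\omega(x,y):=\omega(x+y)-\omega(x)-\omega(y).
\]

\begin{definition}\label{def}
Let $T\in(0,\infty]$ and $0\le g^{in}\in L^1_{0,1}$. A weak solution to \eqref{sce} on $[0,T)$ is a non-negative function $g\in C([0,T);L^1(0,\infty))$ such that, for all $t\in(0,T)$, $\cC_g\in L^1(\Delta\times(0,t))$ and
\begin{equation}\label{weak}
\int_0^\infty\omega(x)[g(x,t)-g^{in}(x)]\,dx=\int_0^t\iint_\Delta\tilde\omega\,\cC_g\,dx\,dy\,ds
\end{equation}
for all $\omega\in L^\infty(0,\infty)$. It is global if $T=\infty$.
\end{definition}

Under (H2) and for $g^{in}\in L^1_{-2\beta,1}$, this is the notion of solution used in \cite{BGL}, by Lemma~\ref{small} below. Our first theorem therefore contains the main theorem of \cite{BGL}.

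\begin{thm}\label{exist}
Assume (H1) and (H2$'$), and let $0\le g^{in}\in L^1_{m_\beta,1}$. Then \eqref{sce} has a global weak solution, and every weak solution is mass-conserving.
\end{thm}

The exponent $m_\beta$ cannot be improved, even if the notion of solution is relaxed so as to allow infinitely many particles. By a \emph{generalized solution} we mean a measurable function $g\ge0$ with $\sup_{t\ge0}M_1(g(t))<\infty$ which satisfies \eqref{weak}, with absolutely convergent integrals, for all $t>0$ and all Lipschitz functions $\omega$ with compact support in $(0,\infty)$.

\begin{thm}\label{nonexist}
Let $\beta>0$ and $m\in(m_\beta,1]$. There are a kernel satisfying (H1)--(H2) and $g^{in}\ge0$, belonging to $L^1_{m,p}$ for all $p\ge1$, for which \eqref{sce} has no mass-conserving generalized solution.
\end{thm}

We next turn to uniqueness.

\begin{thm}\label{unique}
Assume (H1)--(H2). Let $p\in[3/2,2]$, $a=p/(p-1)$ and $0\le g^{in}\in L^1_{-a\beta,p}$. Then \eqref{sce} has exactly one weak solution on $[0,T)$ for each $T\in(0,\infty]$.
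\end{thm}

\begin{thm}\label{nonunique}
Let $\beta\ge0$, $a\ge1$ and $p\ge1$ satisfy one of the conditions
\[
\text{(i) }\ p<\frac32;\qquad\text{(ii) }\ \beta>0\text{ and }\frac1a+\frac1p>1;\qquad\text{(iii) }\ \beta>0\text{ and }a<2.
\]
There are a kernel satisfying (H1)--(H2) and $0\le g^{in}\in L^1_{-a\beta,p}$ for which \eqref{sce} has two global mass-conserving weak solutions which coincide on no interval $[0,T)$. In case (i), one can take $\Psi(x,y)\le x+y$ and $g^{in}$ supported in $[1,\infty)$.
\end{thm}

The four theorems combine as follows.

\begin{cor}
Let $\beta>0$, $m\le1\le p$ and $a\ge1$.
\begin{itemize}
\item[(a)] A global mass-conserving solution exists for all kernels satisfying (H1)--(H2) and all non-negative data in $L^1_{m,p}$ if and only if $m\le\min\{0,1-\beta\}$.
\item[(b)] The weak solution is unique for all such kernels and all non-negative data in $L^1_{-a\beta,p}$ if and only if $a\ge2$, $p\ge3/2$ and $1/a+1/p\le1$.
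\end{itemize}
For $\beta=0$, uniqueness holds for all such kernels and all non-negative data in $L^1_{0,p}$ if and only if $p\ge3/2$.
\end{cor}

Optimality refers here to power weights and to the whole class (H1)--(H2). A particular kernel may require less.

\section{Weak solutions are mass-conserving}

In this section and the next, (H1) and (H2$'$) hold and $0\le g^{in}\in L^1_{m_\beta,1}$. We put
\[
\cE:=\int_0^\infty(x^{m_\beta}+x)g^{in}(x)\,dx,\qquad\cN(\delta):=\int_0^\delta g^{in}(x)\,dx,
\]
and note that $\cN(\delta)\to0$ as $\delta\to0$.

\begin{thm}\label{mass}
Every weak solution $g$ to \eqref{sce} on $[0,T)$ is mass-conserving.
\end{thm}

The proof rests on two lemmas. The first expresses that a small particle can be absorbed only once, however singular the kernel is.

\begin{lem}\label{small}
Let $t\in(0,T)$. Then $M_1(g(t))\le M_1(g^{in})$ and, for every non-increasing function $w\ge0$,
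\begin{equation}\label{mono}
\int_0^\infty w\,g(t)\,dx+\int_0^t\iint_\Delta w(x)\,\cC_g\,dx\,dy\,ds\le\int_0^\infty w\,g^{in}\,dx .
\end{equation}
In particular, for $\delta>0$,
\begin{equation}\label{basic}
\int_0^t\iint_{\Delta\cap\{x<\delta\}}\cC_g\,dx\,dy\,ds\le\cN(\delta),\qquad\int_0^\infty\max\{1,x\psi(x)\}g(x,t)\,dx\le\cE .
\end{equation}
\end{lem}

\begin{proof}
For $\omega(x)=\min\{x,R\}$ we have $\tilde\omega\le0$. For $\omega=\min\{w,R\}$ we have $\tilde\omega(x,y)\le-\omega(x)$. Insert these functions in \eqref{weak} and let $R\to\infty$ to obtain the first two claims. Then \eqref{basic} follows from the choices $w=\mathbf 1_{(0,\delta)}$ and $w(x)=x^{m_\beta}$, since $\max\{1,x\psi(x)\}\le x^{m_\beta}+x$.
\end{proof}

\begin{lem}\label{flux}
For $t\in(0,T)$, $\delta\in(0,1)$ and $R\ge2R_\delta$,
\[
0\le\int_0^\infty\min\{x,R\}[g^{in}(x)-g(x,t)]\,dx\le\cN(\delta)+k\cE\int_0^t\int_{R/2}^\infty y\,g(y,s)\,dy\,ds .
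\]
\end{lem}

\begin{proof}
For $\omega(x)=\min\{x,R\}$ we have $0\le-\tilde\omega(x,y)\le x\mathbf 1_{\{y>R/2\}}$ on $\Delta$. By \eqref{basic}, the region $x<\delta$ contributes at most $\cN(\delta)$ to \eqref{weak}. In the region $x\ge\delta$, $y>R/2$, we use $x\Psi(x,y)\le kx\psi(x)y$ and the second bound in \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mass}]
Let $R\to\infty$ in Lemma~\ref{flux}. The last integral tends to zero by dominated convergence, so that $0\le M_1(g^{in})-M_1(g(t))\le\cN(\delta)$. Now let $\delta\to0$.
\end{proof}

\section{Existence of weak solutions}

We prove a compactness statement which will also be used in Section~7.

\begin{prop}\label{compact}
Let $\Psi_n\le\Psi$ be kernels satisfying (H1) with $\Psi_n\to\Psi$ a.e., and let $0\le g_n^{in}\le g^{in}$ with $g^{in}_n\to g^{in}$ in $L^1(0,\infty)$. Let $g_n$ be a global weak solution with kernel $\Psi_n$ and initial condition $g^{in}_n$. Then there are a subsequence and a global weak solution $g$ to \eqref{sce} such that $g_n(t)\rightharpoonup g(t)$ in $L^1(0,\infty)$ for all $t\ge0$.
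\end{prop}

The results of Section~3 apply to each $g_n$ with the same $k$, $R_\delta$, $\cE$ and $\cN$. We fix $T\in(0,\infty)$ and write $\cC_n(x,y,s):=\Psi_n(x,y)g_n(x,s)g_n(y,s)$.

\subsection{Moment estimates}

\begin{lem}\label{tail}
We have
\[
\lim_{R\to\infty}\ \sup_n\sup_{t\le T}\int_R^\infty xg_n(x,t)\,dx=0 .
\]
Moreover, for each $\eps>0$ there are $0<\delta<1<R$ such that
\begin{equation}\label{outside}
\sup_n\int_0^T\iint_{\Delta\setminus[\delta,R]^2}\cC_n\,dx\,dy\,ds\le\eps .
\end{equation}
\end{lem}

\begin{proof}
Set $S(R,t):=\sup_n\int_0^\infty(x-R)_+g_n(x,t)\,dx\le\cE$, which is non-increasing in $R$. Since $(x-R)_+=x-\min\{x,R\}$ and $g_n$ conserves mass, $S$ is non-decreasing in $t$. As $y\le2(y-R/4)$ for $y\ge R/2$, Lemma~\ref{flux} gives
\[
S(R,t)\le\int_0^\infty(x-R)_+g^{in}\,dx+\cN(\delta)+2k\cE\int_0^tS(R/4,s)\,ds,\qquad R\ge2R_\delta .
\]
Letting $R\to\infty$ and then $\delta\to0$, we see that $\ell(t):=\lim_{R\to\infty}S(R,t)$ satisfies $\ell(t)\le2k\cE\int_0^t\ell(s)\,ds$. Hence $\ell=0$. The first claim follows because $\int_R^\infty xg_n(x,t)\,dx\le2S(R/2,T)$ for $t\le T$.

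By \eqref{basic} and (H2$'$), the integral in \eqref{outside} is at most $\cN(\delta)+2k\psi(\delta)\cE T\,S(R/2,T)$ when $R\ge R_\delta$. Choose first $\delta$ and then $R$.
\end{proof}

\subsection{Uniform integrability}

For any weak solution, $\mathcal B(g)$ and $\mathcal D(g)$ are integrable on $(0,\infty)\times(0,t)$, and $g(t)=g^{in}+\int_0^t[\mathcal B(g)-\mathcal D(g)]\,ds$. We always use the representative given by this formula, which is absolutely continuous in time for a.e.\ $x$.

\begin{lem}\label{ui}
The set $\{g_n(t):n\ge1,\ t\in[0,T]\}$ is relatively weakly compact in $L^1(0,\infty)$.
\end{lem}

\begin{proof}
Fix $0<\delta<1<R$ and $\Lambda_0>0$, and put
\[
C:=\sup_{[\delta,R]^2}\Psi,\qquad\Lambda(t):=\Lambda_0e^{C\cE t},\qquad r:=(g_n-\Lambda)_+\mathbf 1_{(0,R)} .
\]
For $x<R$, split the gain term of $g_n$ as $G_1+G_2$, where $G_1$ collects the collisions with $\min\{y,x-y\}<\delta$. By \eqref{basic}, $\int_0^T\int_0^RG_1\,dx\,ds\le\cN(\delta)$. Since $g_n\le\Lambda+r$ on $(0,R)$,
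\[
G_2(x)\le C\cE\Lambda+\frac12\int_0^x\Psi_n(x-y,y)r(x-y)g_n(y)\,dy .
\]
The first term on the right equals $\Lambda'$. The loss term is at least $r(x)\int_0^\infty\Psi_n(x,y)g_n(y)\,dy$. Integrating the equation for $g_n-\Lambda$ over $\{r>0\}$, we obtain
\[
\frac d{dt}\int_0^Rr\,dx\le\int_0^RG_1\,dx-\frac12\int_0^\infty\!\!\int_0^\infty\Psi_n(x,y)r(x)g_n(y)\,dx\,dy\le\int_0^RG_1\,dx .
\]
Consequently, for every measurable set $E$ and $t\le T$,
\[
\int_Eg_n(x,t)\,dx\le\Lambda(T)|E|+\int_0^\infty(g^{in}-\Lambda_0)_+\,dx+\cN(\delta)+\frac\cE R .
\]
The last three terms are small for suitable $\Lambda_0$, $\delta$ and $R$, so the family is uniformly integrable. It is tight by the bound on the mass, and the Dunford--Pettis theorem applies.
\end{proof}

\subsection{Time equicontinuity}

\begin{lem}\label{equi}
The sequence $(g_n)$ is equicontinuous from $[0,T]$ to $L^1(0,\infty)$.
\end{lem}

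\begin{proof}
Given $\eps>0$, take $\delta$ and $R$ as in \eqref{outside}. For $0\le t_1\le t_2\le T$, \eqref{weak} gives
\[
\|g_n(t_2)-g_n(t_1)\|_{L^1}\le3\int_{t_1}^{t_2}\iint_\Delta\cC_n\,dx\,dy\,ds\le3\eps+3\cE^2(t_2-t_1)\sup_{[\delta,R]^2}\Psi.\qedhere
\]
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Proposition~\ref{compact}]
By Lemmas~\ref{ui} and~\ref{equi}, the Arzel\`a--Ascoli theorem for the weak topology and a diagonal argument, a subsequence satisfies $g_n(t)\rightharpoonup g(t)$ for all $t\ge0$. The limit is non-negative. It belongs to $C([0,\infty);L^1(0,\infty))$ by Lemma~\ref{equi} and the weak lower semicontinuity of the norm.

For each $s$, the functions $g_n(x,s)g_n(y,s)$ are uniformly integrable and tight, and their integrals over product sets converge. They therefore converge weakly to $g(x,s)g(y,s)$ in $L^1((0,\infty)^2)$. On a square $[\delta,R]^2$ the kernels $\Psi_n$ are uniformly bounded and converge a.e. By Egorov's theorem and dominated convergence in time, $\cC_n\rightharpoonup\cC_g$ in $L^1([\delta,R]^2\times(0,T))$.

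Applying this to larger and larger squares shows that $\cC_g$ also satisfies the bound \eqref{outside}. Hence $\cC_g$ is integrable and $\cC_n\rightharpoonup\cC_g$ in $L^1(\Delta\times(0,T))$. We can thus pass to the limit in \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
For a bounded kernel satisfying (H1) and a non-negative integrable initial condition, the SCE has a non-negative solution in $C^1([0,\infty);L^1(0,\infty))$; see \cite[Section~3]{Lau}. Apply Proposition~\ref{compact} with $\Psi_n=\min\{\Psi,n\}$ and $g_n^{in}=g^{in}$, and then Theorem~\ref{mass}.
\end{proof}

\section{Uniqueness of weak solutions}

Throughout this section the assumptions of Theorem~\ref{unique} hold. Note that $a\in[2,3]$ and $(p-1)(a-2)=2-p$. We use the weights
\[
\mu(x):=\max\{x^{-a\beta},x^p\},\qquad w(x):=\max\{x^{-(a-2)\beta},x^{2-p}\}.
\]
Since $w(x)/x$ is non-increasing, $w$ is subadditive. Since $w\ge1$ and $3-p\le p$, we have $\phi\le\phi w\le\mu$. Also, (H2) gives $\Psi(x,y)\le k\phi(x)\phi(y)$ for all $x,y$.

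\begin{lem}\label{moments}
Every weak solution on $[0,T)$ satisfies $\sup_{s\le t}\int_0^\infty\mu\,g(s)\,dx<\infty$ for all $t<T$.
\end{lem}

\begin{proof}
The moment of order $-a\beta$ is bounded by \eqref{mono}. For $R\ge1$, define $\sigma_R$ by $\sigma_R(0)=0$ and $\sigma_R'(x)=p\min\{x,R\}^{p-1}$. This is the sum of a linear function and a bounded one, so Theorem~\ref{mass} allows us to use it in \eqref{weak}. We have $y\min\{y,R\}^{p-1}\le\sigma_R(y)\le y^p$. Hence, on $\Delta$,
\[
\tilde\sigma_R(x,y)\le x\sigma_R'(2y)\le4x\frac{\sigma_R(y)}y,\qquad\Psi\tilde\sigma_R\le4kx\psi(x)[\sigma_R(y)+\psi(y)] .
\]
By Lemma~\ref{small},
\[
\int_0^\infty\sigma_Rg(t)\,dx\le M_p(g^{in})+4k\cE\int_0^t\int_0^\infty\big[\sigma_Rg(s)+\psi g^{in}\big]\,dx\,ds .
\]
Apply Gronwall's lemma and let $R\to\infty$.
\end{proof}

Let $f$ and $g$ be two weak solutions on $[0,T)$ with initial condition $g^{in}$, and set
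\[
u:=\sqrt f+\sqrt g,\qquad d:=\sqrt f-\sqrt g,\qquad H(t):=\int_0^\infty w(x)d(x,t)^2\,dx .
\]
We omit the time variable under integrals. A star denotes evaluation at $y$, and functions without a star are evaluated at $x$.

\begin{lem}\label{hellinger}
For $t\in(0,T)$,
\begin{equation}\label{H}
H(t)\le\frac14\int_0^t\int_0^\infty\!\!\int_0^\infty\Psi\,\Big\{[w(x+y)-w(x)]\,d^2u_*^2+\tilde w\,ud\,u_*d_*\Big\}\,dx\,dy\,ds .
\end{equation}
\end{lem}

\begin{proof}
For $\eps\in(0,1)$ put $r:=\sqrt{(g+\eps)/(f+\eps)}$. For a.e.\ $x$,
\[
\partial_t\big(\sqrt{f+\eps}-\sqrt{g+\eps}\big)^2=(1-r)[\mathcal B(f)-\mathcal D(f)]+(1-r^{-1})[\mathcal B(g)-\mathcal D(g)] .
\]
Since $(1-r)P^2+(1-r^{-1})Q^2\le(P-Q)^2$ for all real $P$ and $Q$, the gain terms are bounded by
\[
G(x):=\frac12\int_0^x\Psi(x-y,y)\Big(\sqrt{f(x-y)f(y)}-\sqrt{g(x-y)g(y)}\Big)^2dy .
\]
As $\eps\to0$, both $rf$ and $r^{-1}g$ converge to $\sqrt{fg}$. For fixed $x$, they are bounded on $[0,t]$ uniformly in $\eps$, and so are $\int\Psi f_*\,dy$ and $\int\Psi g_*\,dy$. Dominated convergence in time yields
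\begin{equation}\label{pointwise}
d(x,t)^2\le\int_0^t\Big[G(x)-\int_0^\infty\Psi\,d\,\big(\sqrt f\,f_*-\sqrt g\,g_*\big)\,dy\Big]ds .
\end{equation}
Substituting $\sqrt f=(u+d)/2$ and $\sqrt g=(u-d)/2$, we find
\begin{align*}
\sqrt{ff_*}-\sqrt{gg_*}&=\tfrac12(ud_*+u_*d),\\
d\big(\sqrt f\,f_*-\sqrt g\,g_*\big)&=\tfrac12ud\,u_*d_*+\tfrac14d^2(u_*^2+d_*^2)\ge\tfrac12ud\,u_*d_*+\tfrac14d^2u_*^2 .
\end{align*}
Multiply \eqref{pointwise} by $w(x)$ and integrate in $x$. All integrals converge absolutely by Lemma~\ref{moments}, because $|d|\le u$, $u^2\le2(f+g)$ and $\Psi\,[w(x)+w(y)]\le2k\mu(x)\mu(y)$. By symmetry,
\[
\int_0^\infty wG\,dx=\frac14\int_0^\infty\!\!\int_0^\infty\Psi\,w(x+y)\,\big[d^2u_*^2+ud\,u_*d_*\big]\,dx\,dy .
\]
The coefficient of $\frac14\Psi\,ud\,u_*d_*$ in the resulting inequality is $w(x+y)-2w(x)$, which becomes $\tilde w$ after symmetrization. This is \eqref{H}.
\end{proof}

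\begin{lem}\label{weights}
For all $x,y>0$,
\begin{align}
\Psi(x,y)[w(x+y)-w(x)]&\le2k\,w(x)\mu(y),\label{w1}\\
\Psi(x,y)|\tilde w(x,y)|&\le2k\sqrt{w(x)\mu(x)}\sqrt{w(y)\mu(y)} .\label{w2}
\end{align}
\end{lem}

\begin{proof}
For \eqref{w1} we distinguish three cases.

If $x\ge1$ and $y\le x$, then $\Psi\le k\psi(y)x$ and $w(x+y)-w(x)\le yw(x)/x$. We conclude with $y\psi(y)\le\mu(y)$.

If $1\le x<y$, then $\Psi\le ky$ and $w(x+y)-w(x)\le w(y)$. We conclude with $yw(y)\le\mu(y)$ and $w(x)\ge1$.

If $x<1$, put $z:=x+y$. We may assume that $w(z)>w(x)$, which forces $z>1$ and $p<2$. This inequality then reads $x^{-(a-2)\beta}<z^{(p-1)(a-2)}$, that is, $x^{-\beta}<z^{p-1}$. Since $(p-1)(3-a)=2p-3$,
\[
\Psi\,w(z)\le k\phi(y)\,w(x)\,x^{-(3-a)\beta}z^{2-p}\le k\,w(x)\phi(y)z^{p-1}\le2k\,w(x)\mu(y),
\]
where the last step uses $z\le2\max\{1,y\}$.

For \eqref{w2} we may assume $x\le y$. If $y\ge1$ then $w(y)\le w(x+y)$, and if $y<1$ then $w(y)\le w(x)$. In both cases $0\le-\tilde w\le2w(x)$. Finally, $\sqrt{w\mu}=\max\{x^{-(a-1)\beta},x\}$ dominates both $\psi w$ and $\phi$, and (H2) gives \eqref{w2}.
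\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Existence follows from Theorem~\ref{exist}. By the Cauchy--Schwarz inequality, $\big(\int\sqrt{w\mu}\,|ud|\,dx\big)^2\le H\int\mu u^2\,dx$. Lemmas~\ref{hellinger} and~\ref{weights} therefore give
\[
H(t)\le k\int_0^tH(s)\int_0^\infty\mu(x)u(x,s)^2\,dx\,ds .
\]
Both $H$ and $\int\mu u^2\,dx$ are locally bounded by Lemma~\ref{moments}. Gronwall's lemma implies $H=0$, so $f=g$.
\end{proof}

\section{Non-existence of mass-conserving solutions}

We prove Theorem~\ref{nonexist}. As $m>m_\beta$, either $m>0$ or $m>1-\beta$. The kernels below are extended by symmetry, and kernels and initial data vanish wherever they are not specified.

\subsection{The case $m>0$}

Here the small particles drive the larger ones to the single volume $2$ in finite time. For $j\ge1$ let $F_j:=(2^{-j-1},2^{-j})$ and $I_j:=[2-2^{1-j},2-2^{-j})$, and set $\Psi:=2^{j\beta}$ on $F_j\times I_j$. Then (H1)--(H2) hold. Let $g^{in}(x):=5/(x\ln2)$ on $(0,1/2)$ and $g^{in}:=1$ on $(1,2)$. Then $g^{in}\in L^1_{m,p}$ for all $p\ge1$, and $\int_{F_j}g^{in}\,dx=5$.

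Suppose that $g$ is a generalized solution, and let $Z_j(t)$ be the integral of $\cC_g$ over $F_j\times I_j\times(0,t)$. Approximating $\mathbf 1_{F_j}$ from below in \eqref{weak} gives $\int_{F_j}g(t)\,dx=5-Z_j(t)$.

Any Lipschitz function $\omega$ on $[1,2]$ can be extended to a Lipschitz function supported in an arbitrarily small neighbourhood of $[1,2]$. Since $F_j+I_j\subset(1,2)$, we obtain
\[
\int_1^2\omega\,[g(t)-g^{in}]\,dy=\sum_{i\ge1}\int_0^t\iint_{F_i\times I_i}[\omega(x+y)-\omega(y)]\,\cC_g\,dx\,dy\,ds .
\]
The choice $\omega=1$ gives $\int_1^2g(t)\,dy=1$. For $\omega(y)=\min\{2-y,2^{1-j}\}$, all brackets are non-positive, and the bracket equals $-x\le-2^{-j-1}$ on $F_j\times I_j$. The left-hand side is at least $-2^{1-j}$, so $Z_j(t)\le4$.

It follows that $\int_{F_j}g\,dx\ge1$ at all times, whence $2^{j\beta}\int_0^t\int_{I_j}g\,dy\,ds\le Z_j(t)\le4$. Summing over $j$ gives $t\le4/(2^\beta-1)$ for all $t>0$, a contradiction.

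\subsection{The case $m>1-\beta$}

Here ever larger particles absorb the small ones ever faster, as in instantaneous gelation \cite{CdC}. Fix $\rho\in(0,1/2)$ with $5\rho^{m+\beta-1}<1$. Put $\eps_j:=\exp(-5^{j^2})$ for $j\ge0$ and, for $j\ge1$,
\[
x_j:=\rho^{j^3},\quad F_j:=(x_j/2,x_j),\quad K_j:=5^{j^3},\quad\mu_j^0:=K_jx_j^\beta<1,\quad R_j:=\eps_{j-1}^{-5}.
\]
Note that $2R_j\le R_{j+1}$ and $R_j\le1/\eps_j$. Set $\Psi(x,y):=x_j^{-\beta}y$ for $x\in F_j$ and $y\ge R_j$, so that (H1)--(H2) hold. Let $g^{in}$ have mass $\mu_j^0$ on $F_j$ and mass $\eps_j$ on $(R_j,2R_j)$. The series $\sum x_j^{m-1}\mu^0_j$ and $\sum\eps_jR_j^{p-1}$ converge, so $g^{in}\in L^1_{m,p}$ for all $p\ge1$.

Suppose that $g$ is a generalized solution with constant mass $M$. The function $\cC_g$ is integrable, locally in time, on the set where one of $x$, $y$, $x+y$ lies in a given compact subset of $(0,\infty)$, because only finitely many $F_j$ are involved there. Hence \eqref{weak} extends to all bounded $\omega$ with compact support. In particular, $g$ vanishes on $(0,R_1)\setminus\bigcup_jF_j$. Define
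\begin{gather*}
\mu_j:=\int_{F_j}xg\,dx,\qquad U_j:=\int_{R_j}^\infty yg\,dy,\qquad B_j:=U_j-U_{j+1},\qquad v_j:=\sum_{i\le j}x_i^{-\beta}\mu_i,\\
V_j(t):=\int_0^tv_j\,ds,\qquad\Phi_j(t):=\int_0^t\iint_{\Delta\cap\{y<R_{j+1}\le x+y\}}(x+y)\,\cC_g\,dx\,dy\,ds,
\end{gather*}
and $\Phi_0:=0$, $v_0:=0$. From \eqref{weak},
\begin{equation}\label{muB}
\mu_j'=-x_j^{-\beta}\mu_jU_j,\qquad B_j'=v_jB_j+\Phi_{j-1}'-\Phi_j' .
\end{equation}
In particular $v_j\le2K_j$. Mass conservation reads $U_j=M-\sum_i\mu_i-\sum_{i<j}B_i$, and therefore
\begin{equation}\label{U}
U_j'=\sum_{i\ge j}x_i^{-\beta}\mu_iU_i+v_{j-1}U_j+\Phi'_{j-1}\ge v_jU_j\ge-\mu_j' .
\end{equation}
As $U_j(0)\ge\eps_j$ and $U_j\le M$, this gives $e^{V_j}\le M/\eps_j$.

\emph{Upper bound on $B_j$.} Let $E_j:=\int_{R_1}^{R_{j+1}}y^2g\,dy$, so that $E_j(0)\le2R_j\le2/\eps_j$. On $\Delta$ we have $(x+y)^2-y^2\le3xy$, and $y^2\ge R_{j+1}(x+y)/4$ if $x+y\ge R_{j+1}$. Hence $E_j'+\frac14R_{j+1}\Phi_j'\le3v_jE_j$, and
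\[
\Phi_j(t)\le\frac{4E_j(0)e^{3V_j(t)}}{R_{j+1}}\le8M^3\eps_j .
\]
Inserting this in \eqref{muB} yields
\begin{equation}\label{Bup}
B_j(t)\le(1+8M^3)\,\eps_{j-1}\,e^{V_j(t)} .
\end{equation}

\emph{Lower bound on $U_{j+1}$.} Put $t_j:=2\cdot5^{j^2}/K_j$. We claim that $U_j(t_j)\ge\mu_j^0/2$. If $\mu_j(t_j)\le\mu_j^0/2$, this follows from $U_j'\ge-\mu_j'$. Otherwise $v_j\ge K_j/2$ on $[0,t_j]$, and \eqref{U} gives $U_j(t_j)\ge\eps_je^{K_jt_j/2}=1$. This proves the claim. Since $U_{j+1}'\ge v_jU_{j+1}$ and $V_j(t_{j+1})\le2K_jt_{j+1}\le1$, we deduce
\begin{equation}\label{Ulow}
U_{j+1}(t)\ge\frac{\mu^0_{j+1}}{2e}\,e^{V_j(t)},\qquad t\ge t_{j+1}.
\end{equation}

Fix $t>0$. As $t_j\to0$, \eqref{Bup} and \eqref{Ulow} give, for all large $j$,
\[
\frac{U_j(t)}{U_{j+1}(t)}=1+\frac{B_j(t)}{U_{j+1}(t)}\le1+2e(1+8M^3)\frac{\eps_{j-1}}{\mu^0_{j+1}} .
\]
The series $\sum\eps_{j-1}/\mu^0_{j+1}$ converges, so $\inf_jU_j(t)>0$. This contradicts $M_1(g(t))<\infty$ and completes the proof of Theorem~\ref{nonexist}.\qed

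\section{Non-uniqueness of mass-conserving solutions}

We prove Theorem~\ref{nonunique}. At each level $j$ there are two species of particles, labelled $+$ and $-$, and a population of larger particles which we call voters. A voter absorbs $n_j$ particles from the two species, and its volume records which species was in the majority. It then absorbs particles of the opposite sign at level $j-1$. A small excess of $+$ at level $j$ thus creates a larger excess of $+$ at level $j-1$, and the symmetry can be broken from $j=\infty$ in either direction.

\subsection{Choice of the parameters}

\begin{lem}\label{exponents}
There are non-zero real numbers $\alpha_1<\alpha_2$ and positive numbers $\gamma_1,\gamma_2,\vartheta$ such that, with $\lambda:=\beta\max\{-\alpha_1,0\}+\max\{\alpha_2,-\beta\alpha_2\}$,
\begin{gather}
\gamma_i>\max\{p\alpha_i,-a\beta\alpha_i\},\qquad i=1,2,\label{e1}\\
\gamma_1+2\vartheta<\min\{\lambda,\gamma_2\},\qquad\gamma_2-\vartheta<\lambda,\qquad\max\{2\vartheta,\gamma_2-\gamma_1-\vartheta\}<\alpha_2-\alpha_1 .\label{e2}
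\end{gather}
\end{lem}

\begin{proof}
In case (i), take $\alpha_2=1$, $\gamma_2\in(p,3/2)$, $\vartheta\in(\gamma_2-1,1/2)$, $\alpha_1\in(0,1/2-\vartheta)$ and $\gamma_1=2\alpha_1$. Then $\lambda=1$.

In case (ii), choose $s\in(p-1,p/a)$ and take $\alpha_1=-s/\beta$, $\alpha_2=1$, so that $\lambda=1+s$. Choose $as<\gamma_1<p<\gamma_2<1+s$. Then $\gamma_2-\gamma_1<1$, and any small $\vartheta$ will do.

In case (iii), choose $s>1$ with $as<1+s$ and take $\alpha_1=-s/\beta$, $\alpha_2=-1/\beta$, so that $\lambda=1+s$. Choose $as<\gamma_1<\gamma_2<1+s$ with $\gamma_2-\gamma_1<(s-1)/\beta$, and then $\vartheta$ small.
\end{proof}

Fix $\eps>0$ so small that the inequalities \eqref{e2} remain true when $2\eps$ is added to their left-hand sides. Set
\[
q_j:=100^{j/\eps},\quad\tau_j:=q_j^{-\eps}=100^{-j},\quad w_j:=q_j^{-\gamma_1},\quad\nu_j:=q_j^{-\gamma_2},\quad\theta_j:=q_j^{-\vartheta}.
\]
Let $n_j$ be the least odd integer with $n_j\ge q_j^{2\vartheta+\eps}$, and put
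\[
\kappa_j:=\frac{2n_j}{w_j\tau_j},\qquad\kappa_j':=\frac{\theta_{j-1}}{\nu_j\tau_{j-1}},\qquad N_j:=\big\lceil10\,\kappa_j'w_{j-1}\tau_{j-1}\big\rceil .
\]
The ratio $q_j/q_{j-1}$ is constant, and $\psi(q_j^{\alpha_1})\phi(q_j^{\alpha_2})=q_j^\lambda$. By \eqref{e2}, as $j\to\infty$,
\[
\kappa_j+\kappa_j'=o(q_j^\lambda),\qquad n_j+N_j=o(q_j^{\alpha_2-\alpha_1}),\qquad\kappa_j\nu_j\tau_j\to0,\qquad n_j\theta_j^2\to\infty .
\]
Hence there is $j_0\ge2$ such that, for $j\ge j_0$,
\begin{gather}
\kappa_j\nu_j\tau_j+\theta_j\le\frac14,\qquad\frac8{n_j}+\frac{10^6}{n_j\theta_j^2}\le\frac1{10},\qquad2n_jq_j^{\alpha_1}+2N_jq_{j-1}^{\alpha_1}<q_j^{\alpha_2},\label{large}\\
x<y\quad\text{and}\quad\max\{\kappa_j,\kappa_j'\}\le\psi(x)\phi(y),\label{kbound}
\end{gather}
where \eqref{kbound} holds for all $x\in(q_i^{\alpha_1},3q_i^{\alpha_1})$, $i\in\{j-1,j\}$, and $y\in(q_j^{\alpha_2},3q_j^{\alpha_2})$. We use only the levels $j\ge j_0$, and we redefine $N_{j_0}:=0$.

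\subsection{The kernel and the initial condition}

Choose $x_j^\pm\in(q_j^{\alpha_1},2q_j^{\alpha_1})$ and $y_j\in(q_j^{\alpha_2},2q_j^{\alpha_2})$ so that all these numbers are linearly independent over $\mathbb Q$. With $\ell_j>0$ to be fixed, let
\[
A_j^\pm:=[x_j^\pm,x_j^\pm+\ell_j],\qquad Y_j:=[y_j,y_j+\ell_j].
\]
A \emph{state} of level $j$ is a triple $\sigma=(i^+,i^-,l)$ of non-negative integers of one of two kinds:
\begin{itemize}
\item \emph{undecided}, if $i^++i^-<n_j$ and $l=0$;
\item \emph{decided}, if $i^++i^-=n_j$ and $l\le N_j$. Its sign is that of $i^+-i^-$, which is non-zero because $n_j$ is odd. It is \emph{active} if $l<N_j$.
\end{itemize}
To each state we associate the interval
\[
I_{j,\sigma}:=Y_j+i^+A_j^++i^-A_j^-+l\,A_{j-1}^{-\sgn\sigma},
\]
where the sums are sums of sets and the last term is omitted if $l=0$.

By linear independence, the left endpoints of the intervals $A_j^\pm$ and $I_{j,\sigma}$ are all distinct. By \eqref{large}, the left endpoint of $I_{j,\sigma}$ lies in $(q_j^{\alpha_2},3q_j^{\alpha_2})$. Since $\alpha_1$ and $\alpha_2$ are non-zero, the endpoints have no accumulation point in $(0,\infty)$. Each $\ell_j$ affects only finitely many intervals. We can therefore choose the $\ell_j$ so small that all the intervals are pairwise disjoint, with $A_j^\pm\subset(q_j^{\alpha_1},3q_j^{\alpha_1})$ and $I_{j,\sigma}\subset(q_j^{\alpha_2},3q_j^{\alpha_2})$.

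Define
\[
\Psi:=\begin{cases}\kappa_j&\text{on }(A_j^+\cup A_j^-)\times I_{j,\sigma},\quad\sigma\text{ undecided},\\[2pt]
\kappa_j'&\text{on }A_{j-1}^{-\sgn\sigma}\times I_{j,\sigma},\quad\sigma\text{ active},\end{cases}
\]
extend it by symmetry, and set it equal to zero elsewhere. By \eqref{kbound}, (H1)--(H2) hold with $k=1$.

Let $g^{in}\ge0$ have integral $w_j$ on each of $A_j^+$ and $A_j^-$, have integral $\nu_j$ on $Y_j$, and vanish elsewhere. By \eqref{e1}, $g^{in}\in L^1_{-a\beta,p}\subset L^1_{m_\beta,1}$. In case (i) all the intervals lie in $[1,\infty)$, so that $\Psi(x,y)\le x+y$.

\subsection{Propagation of a bias}

Fix $J>j_0$. Let $g_J$ be a global weak solution, given by Theorem~\ref{exist}, whose initial condition is $g^{in}$ set to zero on $A_J^-$. Put
\[
c_j^\pm(t):=\int_{A_j^\pm}g_J(x,t)\,dx,\qquad P_{j,\sigma}(t):=\frac1{\nu_j}\int_{I_{j,\sigma}}g_J(x,t)\,dx .
\]
On each rectangle in the definition of $\Psi$, the sum $x+y$ lies in the interval of the state obtained by increasing $i^+$, $i^-$ or $l$ by one. Taking indicator functions in \eqref{weak}, we see that $(P_{j,\sigma})_\sigma$ solves the forward equation of a finite Markov chain with time-dependent rates, started at $(0,0,0)$. In undecided states, $i^\pm$ increases by one at rate $\kappa_jc_j^\pm(t)$. In active states, $l$ increases by one at rate $\kappa_j'c_{j-1}^{-\sgn\sigma}(t)$. Thus $(P_{j,\sigma}(t))_\sigma$ is the law at time $t$ of this chain, which we call chain $j$.

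Let $\pi_j^0(t)$ be the probability that chain $j$ is undecided, and $\pi_j^\pm(t)$ the probability that it is active with sign $\pm$. Then \eqref{weak} also gives
\begin{equation}\label{c}
\frac{d}{dt}c_j^\pm=-\Big(\kappa_j\nu_j\pi_j^0+\frac{\theta_j}{\tau_j}\pi_{j+1}^\mp\Big)c_j^\pm .
\end{equation}
By \eqref{large}, it follows that
\begin{equation}\label{cbound}
\tfrac34c_j^\pm(0)\le c_j^\pm(t)\le c_j^\pm(0),\qquad0\le t\le\tau_j .
\end{equation}

\begin{lem}\label{bias}
For $j_0\le j\le J$, chain $j$ is decided with sign $+$ at time $\tau_j$ with probability at least $9/10$. For $j_0\le j<J$,
\begin{equation}\label{D}
D_j(t):=\ln\frac{c_j^+(t)}{c_j^-(t)}\ge\frac{\theta_j}2\Big(\frac t{\tau_j}-\frac3{100}\Big),\qquad0\le t\le\tau_j .
\end{equation}
\end{lem}

\begin{proof}
Let $T_j$ be the time at which chain $j$ becomes decided. Until then, $i^++i^-$ is a Poisson process of intensity $\kappa_j(c_j^++c_j^-)$. By \eqref{cbound}, this intensity lies between $3n_j/(2\tau_j)$ and $4n_j/\tau_j$ on $[0,\tau_j]$. Chebyshev's inequality gives
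\begin{equation}\label{Tj}
\mathbb P(T_j>\tau_j)\le\frac6{n_j},\qquad\mathbb P(T_j<\tau_j/8)\le\frac2{n_j}.
\end{equation}
Since $c_J^-=0$, the first claim follows for $j=J$. We argue by downward induction and assume it for $j+1$, where $j_0\le j<J$.

In chain $j+1$, the expectation of $l$ at time $\tau_j$ is at most $\kappa_{j+1}'w_j\tau_j\le N_{j+1}/10$. So $l$ reaches $N_{j+1}$ by that time with probability at most $1/10$. The sign of a decided state never changes. Hence $\pi_{j+1}^+\ge8/10$ and $\pi_{j+1}^-\le1/10$ on $[\tau_{j+1},\tau_j]$. By \eqref{c},
\[
D_j'=\frac{\theta_j}{\tau_j}\big(\pi_{j+1}^+-\pi_{j+1}^-\big).
\]
This is at least $-\theta_j/\tau_j$ on $[0,\tau_{j+1}]$ and at least $\theta_j/(2\tau_j)$ on $[\tau_{j+1},\tau_j]$. As $D_j(0)=0$ and $\tau_{j+1}=\tau_j/100$, we obtain \eqref{D}.

In chain $j$, write $i^+-i^-=W(t)+X(t)$, where
\[
W(t):=\int_0^{\min\{t,T_j\}}\kappa_j(c_j^+-c_j^-)\,ds .
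\]
The process $X$ is a martingale starting from $0$, with at most $n_j$ jumps, all of size one. Hence $\mathbb E\,X(\tau_j)^2\le n_j$. On $[0,\tau_j]$ we have $c_j^+-c_j^-\ge c_j^-D_j$ and $w_j/2\le c_j^-\le w_j$. On the event $\{\tau_j/8\le T_j\le\tau_j\}$, \eqref{D} therefore gives
\[
W(\tau_j)\ge n_j\theta_j\Big[\frac14\Big(\frac18-\frac3{100}\Big)^2-\frac12\Big(\frac3{100}\Big)^2\Big]\ge10^{-3}n_j\theta_j .
\]
On this event the sign is $+$ unless $|X(\tau_j)|\ge10^{-3}n_j\theta_j$. By \eqref{Tj} and Chebyshev's inequality, the probability that chain $j$ is not decided with sign $+$ at time $\tau_j$ is at most $8/n_j+10^6/(n_j\theta_j^2)$. This is at most $1/10$ by \eqref{large}, which completes the induction.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{nonunique}]
The initial conditions of $g_J$ are dominated by $g^{in}$ and converge to it in $L^1(0,\infty)$ as $J\to\infty$. By Proposition~\ref{compact}, a subsequence of $(g_J)$ converges weakly at each time to a global weak solution $g^+$ with initial condition $g^{in}$. The bounds \eqref{cbound} and \eqref{D} pass to the limit and give
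\[
\int_{A_j^+}g^+(x,\tau_j)\,dx\ge e^{\theta_j/3}\int_{A_j^-}g^+(x,\tau_j)\,dx>0,\qquad j\ge j_0 .
\]
Removing the particles in $A_J^+$ instead of those in $A_J^-$ exchanges the roles of the two signs. This produces a global weak solution $g^-$, with the same kernel and initial condition, which satisfies these inequalities with $A_j^+$ and $A_j^-$ exchanged. Hence $g^+(\tau_j)\ne g^-(\tau_j)$ for all $j\ge j_0$, and $\tau_j\to0$. Both solutions conserve mass by Theorem~\ref{mass}.
\end{proof}

\begin{rem}
The kernel and the initial condition in Theorem~\ref{nonunique} can be taken of class $C^\infty$. Indeed, testing \eqref{weak} with the indicator function of the complement of the intervals $A_j^\pm$ and $I_{j,\sigma}$ shows that $g^\pm$ vanish outside them. These intervals are compact, disjoint and locally finite in $(0,\infty)$. In the definition of $\Psi$, their indicator functions may thus be replaced by smooth cut-off functions with slightly larger disjoint supports, without affecting $g^\pm$.
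\end{rem}

\end{document}
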